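\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\def\Z{\mathbb{Z}}
\def\diag{\mathop{\rm diag}\nolimits}

\begin{document}

\title{Inertially arbitrary patterns can be almost as sparse as a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A sign pattern of order $n$ may be asked to allow, in increasing
order of difficulty,
\begin{description}
\item{(A)} a stable matrix,
\item{(B)} every inertia,
\item{(C)} every refined inertia,
\item{(D)} every real monic characteristic polynomial of degree $n$.
\end{description}
An irreducible pattern with property~(D) has at least $2n-1$ nonzero entries.
How few entries suffice for~(B) or~(C) has been an open question.
We construct irreducible sign patterns with property~(C) and only
$n+2^{O((\log n)^{5/6})}$ nonzero entries. The minimum for each of (A), (B), (C)
is therefore $n+n^{o(1)}$, asymptotically the number of entries of a single cycle.
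\end{abstract}

\section{Definitions and notation}

A {\em sign pattern\/} is a square array with entries in $\{+,-,0\}$. It
{\em allows\/} a property if some real matrix with these signs has that property,
and it is {\em irreducible\/} if its digraph is strongly connected. The
{\em refined inertia\/}~\cite{KOD} of a real matrix is the quadruple
$(n_+,n_-,n_z,2n_p)$ counting its eigenvalues with positive real part, those with
negative real part, those equal to zero, and the nonzero purely imaginary ones. Its
{\em inertia\/} is $(n_+,n_-,n_z+2n_p)$, and it is {\em stable\/} if $n_-=n$.
Patterns with the properties (A), (B), (C), (D) of the abstract are called
{\em potentially stable, inertially arbitrary, refined inertially arbitrary,\/} and
{\em spectrally arbitrary,\/} respectively. Let $\mu_A(n)$, $\mu_B(n)$, $\mu_C(n)$ be
the least numbers of nonzero entries in an irreducible sign pattern of order $n$ with
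the corresponding property.

Inertially and spectrally arbitrary patterns were introduced by Drew, Johnson,
Olesky, and van den Driessche~\cite{DJOD}. Britz, McDonald, Olesky, and van den
Driessche~\cite{BMOD} proved that an irreducible spectrally arbitrary pattern has at
least $2n-1$ nonzero entries. Cavers, Vander Meulen, and Vanderspek~\cite{CVV} found
irreducible inertially arbitrary patterns with $2n-1$ entries. The least number of
entries in an inertially or refined inertially arbitrary pattern is recorded as an
open question by Earl, Vander Meulen, and Van Tuyl~\cite[Section~7]{EVV}. Even for the
much weaker property~(A), the sparsest published constructions known to us use about
$5n/3$ entries (Grundy, Olesky, and van den Driessche~\cite{GOD}) and about $3n/2$
entries (Cavers~\cite{Cav}).

We answer the question asymptotically. {\em There is an absolute constant $C$ such
that, for all sufficiently large $n$,}
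\begin{equation}
n-1+\log_2(n+1)\;\leq\;\mu_A(n)\;\leq\;\mu_B(n)\;\leq\;\mu_C(n)\;\leq\;
n+2^{C(\log_2 n)^{5/6}}. \label{main}
\end{equation}
The first inequality is a simple count and the next two are obvious. The work is in
the last one, which puts the excess over $n$ below every positive power of $n$.
Forgetting the signs gives the same upper bound for zero--nonzero patterns.

One step of our proof resembles the construction of unstable GKK $\tau$-matrices by
Holtz~\cite{Holtz}. She takes a Hessenberg matrix with unit subdiagonal, tunes its
first row so that the leading minors become powers of a parameter $t$ with convex
exponents, and locates eigenvalues by letting $t\to0+$. We prescribe
the orders $t^{j^2}$ for the sums of $j\times j$ principal minors. This makes the
eigenvalues real, as in Hutchinson's theorem~\cite{Hut} and in the nested-minor
approach to potential stability~\cite{JMOD}. In~\cite{Holtz} each exponent costs one
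entry of the first row. Here the first row is fed by a small network, and the
exponents arise as least costs of its paths.

That small networks can have superpolynomially many paths in convex position is due
to Carstensen~\cite{Car}; see also Mulmuley and Shah~\cite{MS}. Statement~(I) below
follows their plan of joining shifted and mirrored copies of a network in series. Its
way of adding to a label and subtracting again recalls Ben-Or and Cleve~\cite{BC}. We
need two further things: paths of {\em every\/} length, and a small {\em total\/}
length of the network, since each unit of length becomes a row of the matrix whose
eigenvalue has to be placed. None of the cited results is used in the proof.

We write $J_\nu$ for the matrix of order $\nu$ with ones in the positions $(i+1,i)$ and
zeros elsewhere. The {\em weight\/} of a matrix $A$ of order $\nu$ is the number of
entries in which it differs from $J_\nu$. We say that $A$ has a {\em line of length
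$\Lambda$\/} if $\Lambda\leq\nu$ and its rows $2,\ldots,\Lambda$ are those of $J_\nu$.
For real $\theta\neq0$, the matrix $A^{(\theta)}:=(\theta^{1+j-i}a_{ij})$ is diagonally
similar to $\theta A$ and has the same weight and the same lines as $A$.

A {\em network\/} of depth $r$ consists of $r$ finite sets of nodes, called
{\em layers,\/} and of arcs going from one layer to the next. Every node has an integer
{\em length,\/} and every node and every arc has a real {\em cost.} A {\em path\/} runs
along arcs from the first layer to the last. Its length $\ell$ and its cost $c$ are the
sums of the lengths and of the costs met on the way. To {\em translate\/} a network by
an integer $a$, add $2a\ell(v)$ to the cost of every node $v$, and then add $a$ to the
length and $a^2$ to the cost of every node of the first layer. This increases $\ell$ by
$a$ on every path and leaves $c-\ell^2$ unchanged.

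\section{Construction}

Let $n$ be large, and put
$$ L:=\log_2 n,\qquad Z:=2^{\lceil 11\sqrt L\,\rceil},\qquad
Y:=2^{\lceil L^{2/3}\rceil},\qquad X:=2Y^{4L^{1/6}+1}. $$
In particular, we may assume that $5L\leq Z$ and $Z^{10}\leq Y$. Call a quantity
{\em small\/} if it is at most $2^{O(L^{5/6})}$, with an absolute implied constant. Thus
$Z$, $Y$, and $X$ are small.

We begin with a network whose cheapest paths lie on the parabola $c=\ell^2$. Define
$P_0:=1$ and $P_{i+1}:=64\cdot2^iP_i$.

\medskip\noindent(I) {\em Let $m\geq1$ and $r:=4^m$. There is a network of depth $r$,
with at most $128^m$ nodes in each layer and node lengths of modulus at most $2P_m$, in
which every path satisfies
\begin{equation}
\mbox{either}\quad c=\ell^2 \mbox{ and } r\mid\ell,\qquad\mbox{or}\quad
c\geq\ell^2+r^2/16, \label{dich}
\end{equation}
and in which, for every integer $0\leq k<P_m$, some path has $\ell=rk$ and $c=\ell^2$.}
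\medskip

To prove this, we build networks $\mathcal N_i(\rho,\sigma)$ of depth $r_i:=4^{m-i}$,
for $i=m,m-1,\ldots,0$ and for integers $\rho$, $\sigma$ with $|\sigma|\leq P_i/2$.
Nodes of the first layer carry an {\em input label\/} and nodes of the last layer an
{\em output label,\/} both integers in $[0,2^i)$. The {\em mean\/} and the
{\em defect\/} of a path are
$$ v:=\ell/r_i,\qquad d:=c/r_i-v^2. $$
A path is {\em regular\/} if its two labels have a common value $x$, its defect is
zero, and $v=\rho+\sigma x+k$ with $k\in P_i\Z$. We require that
\begin{description}
\item{(a)} every path that is not regular has $d\geq P_i^2/16$,
\item{(b)} every label $x$ and every $k\in P_i\Z\cap[0,P_m)$ occur together on a
regular path.
\end{description}
For $i=m$, take a single layer containing, for each $0\leq x<2^m$, a node with both
labels $x$, length $\rho+\sigma x$, and cost $(\rho+\sigma x)^2$.

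Now let $i<m$, and write $P:=P_i$, $b:=2^i$, $Q:=P_{i+1}=64bP$. The network
$\mathcal N_i(\rho,\sigma)$ consists of $64$ disjoint branches placed side by side. In
the branch with index $g\in\{0,\ldots,63\}$, put $\rho':=\rho+gbP$ and join in series
copies of
$$ \mathcal N_{i+1}(\rho',2\sigma-2P),\qquad \mathcal N_{i+1}(\rho',2P),\qquad
\mathcal N_{i+1}(\rho',2P),\qquad \mathcal N_{i+1}(\rho',2\sigma-2P). $$
These exist since $|2\sigma-2P|\leq3P\leq Q/2$. For integers $0\leq x,e<b$, set
$$ \delta(x,e):=(2P-\sigma)x+Pe,\qquad\mbox{so that}\qquad
0\leq\delta(x,e)\leq\tfrac72bP\leq Q/16. $$
Draw arcs of cost $-r_i\delta(x,e)^2/2$ from the outputs labelled $x$ of the first copy
to the inputs labelled $x+e$ of the second, and also from the outputs labelled $x+e$ of
the third copy to the inputs labelled $x$ of the fourth. Join outputs of the second copy
to equally labelled inputs of the third at no cost. Finally, delete the inputs of the
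first copy and the outputs of the fourth whose labels are at least $b$.

Consider a path. Let $(x,e)$ and $(x',e')$ belong to its first and third joining arcs,
and put $\delta:=\delta(x,e)$, $\delta':=\delta(x',e')$. Let $v_1,\ldots,v_4$ and
$d_1,\ldots,d_4\geq0$ be the means and defects of its four parts. With
$u:=(v_1+v_2)/2$ and $u':=(v_3+v_4)/2$, we have $v=(u+u')/2$ and
\begin{equation}
d=\frac14\sum_{j=1}^4d_j
+\frac12\left[\Bigl(\frac{v_2-v_1}2\Bigr)^2-\delta^2\right]
+\frac12\left[\Bigl(\frac{v_3-v_4}2\Bigr)^2-\delta'^2\right]
+\Bigl(\frac{u-u'}2\Bigr)^2. \label{defect}
\end{equation}
If some part is not regular, then $d\geq Q^2/64-Q^2/256\geq P^2/16$. So suppose that
all four parts are regular, with parameters $k_1,\ldots,k_4\in Q\Z$. Then the path has
labels $x$ and $x'$, we have $x+e=x'+e'$, and
$$ \frac{v_2-v_1}2=\delta+\frac{k_2-k_1}2,\qquad
\frac{v_3-v_4}2=\delta'+\frac{k_3-k_4}2. $$
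If $k_1\neq k_2$ or $k_3\neq k_4$, Eq.~(\ref{defect}) gives
$d\geq\frac12(7Q/16)^2-Q^2/256\geq P^2/16$. Otherwise both brackets vanish, and
$$ u=\rho'+\sigma x+Pe+k_1,\qquad u'=\rho'+\sigma x'+Pe'+k_3,\qquad
u-u'=(P-\sigma)(e-e')+(k_1-k_3). $$
Since $P/2\leq P-\sigma\leq3P/2$ and $|e-e'|<b$, we get $|u-u'|\geq P/2$, hence
$d\geq P^2/16$, unless $e=e'$ and $k_1=k_3$. In that remaining case $x=x'$, $d=0$, and
$$ v=\rho+\sigma x+P(gb+e)+k_1, $$
so the path is regular. This proves~(a). It also proves~(b), because $gb+e$ takes all
integer values in $[0,64b)$.

Multiplying all costs in $\mathcal N_0(0,0)$ by $r$ turns (a) and (b) into the
assertions of~(I) on paths. Each layer has at most $64^m2^m$ nodes. Each node length is
of the form $\rho+\sigma x$ with $0\leq\rho\leq\sum_{i<m}63\cdot2^iP_i<P_m$ and
$|\sigma x|\leq3P_{m-1}2^m<P_m$. This completes the proof of~(I).

We shall apply~(I) with a given real number $U\in[1,n]$ and the least $m\geq2$ for which
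$P_m>2U$. Since $P_i\geq2^{i^2/2}$, we have $m\leq\sqrt{2L+2}+1$. Moreover, $m=2$ or
$P_m\leq64\cdot2^mU$. Hence
\begin{equation}
16\leq r\leq Z,\qquad 128^m\leq Z,\qquad 2U<P_m,\qquad 2P_m\leq ZU. \label{sizes}
\end{equation}

The total length of the nodes in~(I) is far greater than the length of any path. We
therefore use these networks only for small corrections, and let the first layer carry
nearly all of the length. The layers after the first will be called {\em inner.}

\medskip\noindent(II) {\em Let $R$ and $a$ be integers with $Y\leq R\leq n$ and
$a\geq R$. There is a network with positive node lengths and at most $X$ nodes in each
layer such that
\begin{description}
\item{\rm(a)} $c\geq\ell^2$ on every path, and every integer in $[a,a+R]$ is the length
of a path with $c=\ell^2$;
\item{\rm(b)} the lengths in the first layer are at most $a+R$;
\item{\rm(c)} there are at most $Z^2$ inner layers, the lengths in each of them add up
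to at most $R/\sqrt Y$, and their maximal lengths, one from each layer, add up to less
than $R$.
\end{description}}

Put $p_j:=Y^{j(j-1)/2}$, so that $p_1=1$ and $p_{j+1}=Y^jp_j$. Let $k\geq1$ be the
largest integer with $p_{k+1}\leq R$; then $k\leq2L^{1/6}$. For $j=k,k-1,\ldots,1$ we
construct a network $\mathcal M_j$ with three properties:
\begin{itemize}
\item the length of every path is a multiple of $p_j$, and its residue modulo $p_{j+1}$
is determined by the last node of the path;
\item $c\geq\ell^2$ on every path;
\item every multiple of $p_j$ in $[0,R]$ is the length of a path with $c=\ell^2$.
\end{itemize}
The network $\mathcal M_k$ is a single layer with one node of length $\ell$ and cost
$\ell^2$ for each multiple $\ell$ of $p_k$ in $[0,R]$. It has at most
$Y^{2k+1}+1\leq X$ nodes.

Suppose that $\mathcal M_j$ is given and $j\geq2$. Write $p:=p_j$ and $K:=Y^j$. Take the
network~(I) for $U:=R/(Kp)\geq1$, and multiply its lengths by $p$ and its costs by
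$p^2$. For each multiple $\rho$ of $p_{j-1}$ in $[0,rp)$, let $\mathcal C_\rho$ be a copy
of the result translated by $\rho$. A path in $\mathcal C_\rho$ has length
$y\equiv\rho\pmod p$. By Eq.~(\ref{dich}), either its cost is $y^2$ and
$y\equiv\rho\pmod{rp}$, or its cost is at least $y^2+(rp)^2/16$. Set
$$ T:=(K+r)p,\qquad \alpha:=Kp/T,\qquad \beta:=rp/T=1-\alpha. $$
To obtain $\mathcal M_{j-1}$, place the networks $\mathcal C_\rho$ side by side after
$\mathcal M_j$. Divide the costs in $\mathcal M_j$ by $\alpha$ and those in each
$\mathcal C_\rho$ by $\beta$. Given a last node of $\mathcal M_j$ with residue $s$ modulo
$Kp$, let $\Delta$ be the distance from $s/(Kp)-\rho/(rp)$ to the nearest integer. If
$\Delta\leq1/4$, join that node to all first nodes of $\mathcal C_\rho$ by arcs of cost
$-\alpha\beta T^2\Delta^2$.

Consider a path whose two parts have lengths $x$ and $y$. Its length $x+y$ is congruent
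to $\rho$ modulo $p$, which gives the first property. For the second, use the identity
\begin{equation}
\frac{x^2}\alpha+\frac{y^2}\beta=(x+y)^2+
\alpha\beta T^2\Bigl(\frac x{Kp}-\frac y{rp}\Bigr)^2. \label{var}
\end{equation}
If $y\equiv\rho\pmod{rp}$, the last term is at least $\alpha\beta T^2\Delta^2$. If not,
the second part of the path has an additional cost of at least
$(rp)^2/(16\beta)=\beta T^2/16\geq\alpha\beta T^2\Delta^2$. In both cases
$c\geq(x+y)^2$.

For the third property, let $\ell\in[0,R]$ be a multiple of $p_{j-1}$. Put
\begin{equation}
u:=\ell/T,\qquad x:=p\lfloor Ku\rfloor,\qquad y:=\ell-x=rpu+\vartheta p,\qquad
\mbox{where }\ \vartheta:=Ku-\lfloor Ku\rfloor. \label{split}
\end{equation}
Then $x$ is a multiple of $p$ in $[0,R]$, and $0\leq y/(rp)<U+1<P_m$. Let $\rho$ be the
residue of $y$ modulo $rp$. There are paths of lengths $x$ and $y$ in $\mathcal M_j$ and
$\mathcal C_\rho$ whose costs, before division, are $x^2$ and $y^2$. Since
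$$ 0\leq\frac y{rp}-\frac x{Kp}=\frac\vartheta r+\frac\vartheta K\leq\frac14, $$
this difference equals $\Delta$, and the two paths are joined by an arc. By
Eq.~(\ref{var}), the joined path has cost $\ell^2$.

By Eq.~(\ref{sizes}), this step adds at most $Z$ layers. Each of them has at most
$Z^2Y^{j-1}\leq X$ nodes, with lengths of modulus at most
$$ 2P_mp+rp\leq2ZUp=2ZR/Y^j=:H. $$
Now translate $\mathcal M_1$ by $a$. In each inner layer add $\lfloor H\rfloor+1$ to all
lengths, and subtract the same amount from all lengths in the first layer. This changes
the length of no path. As $H\geq1$, the lengths in the inner layer now lie in $[1,3H]$,
and they add up to at most $6Z^3R/Y\leq R/\sqrt Y$. There are at most $kZ\leq Z^2$ inner
layers, so the sum of their numbers $3H$ is at most $6Z^3R/Y^2<R$. In particular, less
than $R\leq a$ has been subtracted from the first layer, whose lengths stay positive.
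This proves~(II).

Next we pass from networks to matrices.

\medskip\noindent(III) {\em For every integer $1\leq\Lambda\leq n$, there is a real
matrix of small weight and of order at most $2\Lambda$ that has a line of length
$\Lambda$ and distinct negative eigenvalues.}
\medskip

We use induction on $\Lambda$ and bound the weight at the end. For $1\leq j\leq\Lambda$,
put $\gamma:=\min\{j,\Lambda-j\}$. If $\gamma\geq4Y$, let $R$ be the power of two with
$\gamma/4<R\leq\gamma/2$, and let $a:=R\lfloor j/R\rfloor$. Then
\begin{equation}
Y\leq R\leq a\leq j\leq a+R,\qquad a+2R\leq\Lambda. \label{window}
\end{equation}
Each $R$ occurs with at most five values of $a$, so at most $5L$ pairs $(R,a)$ arise.
Take the network~(II) for each pair. By (b) and (c) of~(II), all its paths are shorter
than $\Lambda$. Take also one network of depth one, with a node of length $j$ and cost
$j^2$ for each of the at most $8Y$ values of $j$ with $\gamma<4Y$. These values include
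$j=\Lambda$. Summing over the paths $\pi$ of all these networks, define
$$ f(z):=z^\Lambda+\sum_\pi t^{c(\pi)}z^{\Lambda-\ell(\pi)}. $$
As $t\to0+$, the coefficient of $z^{\Lambda-j}$ is $t^{j^2}(q_j+o(1))$ with $q_j\geq1$,
for every $0\leq j\leq\Lambda$. At $z=-t^{2i}$, the corresponding term has order
$t^{2i\Lambda-i^2}\,t^{(j-i)^2}$, so the term with $j=i$ dominates. Thus $f(-t^{2i})$ has
the sign $(-1)^{\Lambda-i}$ for $i=0,\ldots,\Lambda$ once $t$ is close to zero. Fix such
a $t$. Then $f$ has $\Lambda$ distinct negative zeros.

Replacing every inner node by a nilpotent Jordan block would give a matrix whose
characteristic polynomial is $f$ times a power of $z$. To avoid these zero eigenvalues,
we replace each inner layer by a matrix supplied by the induction hypothesis.

Number all the inner layers, keeping their order within each network. There are at most
$5LZ^2\leq Z^3$ of them. Let $\Lambda_i$ be the sum of the lengths in the $i$th one. Then
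\begin{equation}
\Lambda_i\leq\Lambda/\sqrt Y,\qquad \sum_i\Lambda_i\leq\Lambda/2. \label{shrink}
\end{equation}
Let $A_i$ be the matrix~(III) for $\Lambda_i$. Replacing $A_i$ by $A_i^{(\theta)}$ with a
suitable $\theta>0$, we may assume that no two of these matrices share an eigenvalue. Cut
the indices $1,\ldots,\Lambda_i$ of $A_i$ into intervals $[v^-,v^+]$, one of size
$\ell(v)$ for each node $v$ of the layer.

For $\varepsilon>0$, start from the matrix $J_\Lambda\oplus\bigoplus_i\varepsilon A_i$,
and attach a row vector $s_v$ to every node $v$. If $v$ lies in a first layer, $s_v$ is
the unit row vector of the index $\ell(v)$ of the block $J_\Lambda$. If $v$ is inner,
$s_v$ is $\varepsilon^{1-\ell(v)}$ times the unit row vector of the index $v^+$ of its
block. For each arc from $w$ to $v$, add $t^{c(w)+c(w,v)}s_w$ to the row $v^-$. The
resulting matrix $A_0$ is block lower triangular with the same diagonal blocks. Finally,
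put
$$ A:=A_0-e_1g,\qquad g:=\sum_vt^{c(v)}s_v, $$
where $v$ runs over the last layers of all the networks. The matrix $A$ has a line of
length $\Lambda$. Its order is $\Lambda+\nu$, where $\nu$ is the sum of the orders of the
$A_i$, and $\nu\leq\Lambda$ by Eq.~(\ref{shrink}). Its characteristic polynomial is
\begin{equation}
\chi(z)=z^\Lambda\bigl(1+g(zI-A_0)^{-1}e_1\bigr)\prod_i\det(zI-\varepsilon A_i).
\label{char}
\end{equation}
By block forward substitution, $g(zI-A_0)^{-1}e_1$ is a sum of one term for each network,
of the form
\begin{equation}
g_rG_r(z)C_{r-1}\cdots C_2G_2(z)C_1\bigl(z^{-\ell(v)}\bigr)_{v\,\in\,{\rm first\ layer}}.
\label{transfer}
\end{equation}
Here $r$ is the depth of the network, the $C$'s hold the numbers $t^{c(w)+c(w,v)}$, and
$g_r$ holds the numbers $t^{c(v)}$ of the last layer. The matrix $G$ of the inner layer
with block $A_i$ has the entries
$$ G(z)_{vw}=\varepsilon^{1-\ell(v)}\bigl[(zI-\varepsilon A_i)^{-1}\bigr]_{v^+w^-}
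=\sum_{k\geq0}\varepsilon^{k+1-\ell(v)}z^{-k-1}\bigl[A_i^k\bigr]_{v^+w^-}, $$
the series being valid for $|z|>\varepsilon\|A_i\|$.

Let $\varepsilon\to0+$, first with $z\neq0$ fixed. The interval $[v^-,v^+]$ lies on the
line of $A_i$, so for $k\leq\ell(v)-1$ the row $v^+$ of $A_i^k$ is the unit row vector of
the index $v^+-k$. This index equals $w^-$ only if $k=\ell(v)-1$ and $w=v$. Hence
$G(z)\to\diag(z^{-\ell(v)})$, and Eqs.~(\ref{char}) and~(\ref{transfer}) give
\begin{equation}
\chi(z)\to z^\nu f(z). \label{fast}
\end{equation}
Now let $z=\varepsilon\zeta$, with $\zeta\neq0$ fixed outside the spectra of the $A_i$.
Then $G(z)_{vw}=O(\varepsilon^{-\ell(v)})$. By (b) and (c) of~(II), the
term~(\ref{transfer}) of the network for $(R,a)$ is $O(\varepsilon^{-(a+2R-1)})$. By
Eq.~(\ref{window}), it tends to zero after multiplication by $z^\Lambda$. The remaining
network contributes $\sum_jt^{j^2}z^{\Lambda-j}\to t^{\Lambda^2}$. Therefore
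\begin{equation}
\varepsilon^{-\nu}\chi(\varepsilon\zeta)\to t^{\Lambda^2}\prod_i\det(\zeta I-A_i).
\label{slow}
\end{equation}
The right-hand sides of Eqs.~(\ref{fast}) and~(\ref{slow}) change sign at $\Lambda$ and
at $\nu$ negative points, respectively. So, for $\varepsilon$ close to zero, $\chi$ has
$\Lambda$ distinct negative zeros bounded away from the origin and $\nu$ distinct
negative zeros of order $\varepsilon$. These are all the eigenvalues of $A$.

A diagonal similarity replaces the blocks $\varepsilon A_i$ by $A_i^{(\varepsilon)}$ and
keeps the line. After it, the weight of $A$ is at most
$$ \Theta+Z^3\max_i\,({\rm weight\ of\ }A_i),\qquad
\Theta:=Z^3(X^2+1)+(5L+1)X, $$
where $\Theta$ accounts for the arcs, the block boundaries, and the first row. If there
are no inner layers, the weight is at most $\Theta$; this starts the induction. By
Eq.~(\ref{shrink}), the recursion has depth at most $2L^{1/3}+1$. The weight is thus at
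most $2\Theta Z^{3(2L^{1/3}+1)}$, which is small because $\log_2Z=O(L^{1/2})$. This
proves~(III).

It follows that for {\em every\/} $1\leq s\leq n$ there is a matrix $M_s$ of order
exactly $s$, of small weight, with negative eigenvalues. Indeed, take $M_1:=(-1)$. For
$s\geq2$, apply~(III) with $\Lambda=\lfloor s/2\rfloor$ and repeat with the remaining
order, which is at most $\lceil s/2\rceil$. This gives a direct sum of at most $L+2$
blocks. The matrix $M_s^{(-1)}$ has positive eigenvalues, and $J_s$ is nilpotent. For
even $s$, define $\widetilde M_s$ by placing ones in the positions $(2i,2i-1)$, the entry
$(i,j)$ of $M_{s/2}$ in the position $(2i-1,2j)$, and zeros elsewhere. It has the weight
of $M_{s/2}$ and the characteristic polynomial $\det(z^2I-M_{s/2})$, so its eigenvalues
are nonzero and purely imaginary.

We now realize all refined inertias by changing $J_n$ in a common set of positions.

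\medskip\noindent(IV) {\em There is a set $V\subseteq\{1,\ldots,n\}$ of small size,
containing $1$ and $n$, such that every refined inertia of order $n$ is that of a matrix
which agrees with $J_n$ outside $V\times V$.}
\medskip

Let $h$ be the largest integer with $4(2^h-1)\leq n$. Split $\{1,\ldots,n\}$ into at most
$5h+3$ intervals: four or five of each size $1,2,\ldots,2^{h-1}$, and at most three of
size $2^h$. This is possible because $0\leq n-4(2^h-1)<4\cdot2^h$. Let $V$ consist of the
endpoints of these intervals together with, in each interval of size $s$, the rows and
columns in which $M_s$, $M_s^{(-1)}$, or $\widetilde M_s$ differs from $J_s$. The size of
$V$ is small.

Given $(n_+,n_-,n_z,2n_p)$, regard these four numbers as the capacities of four bins, and
put the intervals into the bins in order of decreasing size. When an interval of size $s$
is to be placed, the total free capacity is at least $s+4(s-1)$, so some bin has room for
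it. In the end all four bins are filled exactly. On an interval of size $s$ use the
diagonal block $M_s^{(-1)}$, $M_s$, $J_s$, or $\widetilde M_s$, according to its bin. The
only exception concerns the intervals of size one in the fourth bin. Their number is
even, so we pair them off and give each pair the block
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. All other entries are zero.
This proves~(IV).

It remains to give all these matrices the same signs. Let $J^\circ$ be obtained from
$J_n$ by clearing the rows and columns indexed by $V$. For $i\in V$ put $\eta(i):=0$. For
$i\notin V$, let $\eta(i)$ be the number of indices preceding $i$ in its maximal run of
consecutive indices outside $V$. Let $W$ consist of $V$, the neighbours of its elements,
and two consecutive indices outside $V$; such a pair exists since $n>2|V|+1$. If $A$ is
one of the matrices in~(IV), then $A-J^\circ$ is supported on $W\times W$, and its nonzero
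entries lie in rows $i$ with $\eta(i)=0$. Hence, with
$D:=\diag(\varepsilon^{\eta(i)})$,
\begin{equation}
\varepsilon D^{-1}AD=J^\circ+E_\varepsilon,\qquad
E_\varepsilon\mbox{ is supported on }W\times W,\qquad
E_\varepsilon\to0\ \mbox{ as }\varepsilon\to0+. \label{near}
\end{equation}

The principal submatrix $B$ of $J^\circ$ on $W$ is nonzero and nilpotent, hence not
scalar. So there is a vector $x$ with $x$ and $Bx$ independent. In a basis beginning with
$x$ and $Bx-x$, the entries $(1,1)$ and $(2,1)$ of $B$ both equal $1$. Permuting this
basis shows that each entry of $FBF^{-1}$ is a nonzero rational function of $F$. Choose a
real invertible $F$ for which none of these entries vanishes, and extend it by the
identity on the indices outside $W$. Let $\mathcal S$ be the sign pattern of
$$ N:=FJ^\circ F^{-1}. $$
By Eq.~(\ref{near}), the matrix $F(\varepsilon D^{-1}AD)F^{-1}$ agrees with $N$ outside
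$W\times W$ and tends to $N$ on $W\times W$, where $N$ has no zero entry. For
$\varepsilon$ close to zero it therefore has the sign pattern $\mathcal S$, and its
refined inertia is that of $A$. Thus $\mathcal S$ is refined inertially arbitrary.

The pattern $\mathcal S$ is full on $W\times W$. Every maximal run of indices outside $W$
keeps its subdiagonal entries. In $J^\circ$ it is joined at both ends to $W$, and these
joins survive in $N$ because $F$ is invertible. So $\mathcal S$ is irreducible. At most
$|W|$ columns outside $W$ have nonzero entries in the rows of $W$, and at most $|W|$ rows
outside $W$ have nonzero entries in the columns of $W$. Hence $\mathcal S$ has at most
$n+3|W|^2$ nonzero entries. Since $|W|\leq3|V|+2$ is small, the upper bound in
Eq.~(\ref{main}) follows.

For the lower bound, let an irreducible pattern with $e$ nonzero entries allow a stable
matrix. All coefficients of the characteristic polynomial of that matrix are positive.
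So, for each $j=0,\ldots,n$, the digraph contains a union of disjoint cycles with exactly
$j$ arcs. These are $n+1$ distinct elements of the cycle space over $\mathbb F_2$ of a
connected multigraph with $n$ vertices and $e$ edges, and that space has dimension
$e-n+1$. Hence $2^{e-n+1}\geq n+1$, and the proof of Eq.~(\ref{main}) is complete.

\paragraph{Remark} The refinement step in~(II) can be followed on small numbers. Take
$p=2$, $K=8$, and $r=16$, so that $T=48$, $\alpha=1/3$, and $\beta=2/3$. Only even lengths
are available before the step. For $\ell=101$, Eq.~(\ref{split}) gives $x=32$ and $y=69$,
hence $\rho=5$ and $\Delta=5/32$. The joined path costs
$$ 3\cdot32^2+\tfrac32\cdot69^2-\tfrac29\cdot48^2\cdot\bigl(\tfrac5{32}\bigr)^2
=3072+7141.5-12.5=101^2. $$
The full construction, by contrast, needs a very large $n$, and we have not tried to
optimize the constants. Equation~(\ref{main}) gives the asymptotic values of $\mu_A$,
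$\mu_B$, and $\mu_C$, but not the exact ones. We do not know whether the excess
$\mu_C(n)-n$ is bounded by a power of $\log n$.

\end{document}
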